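# Neighbors in the model-oriented poset of MPDAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model-oriented distance of Taeb, Guo and Henckel counts the steps between two graphs in the poset ordered by model inclusion. For maximally oriented partially directed acyclic graphs (MPDAGs), these steps were understood only for polytrees and within a single Markov equivalence class. We characterize model inclusion and the neighbor relation for all MPDAGs. Model inclusion is coNP-complete. Deciding whether two MPDAGs are neighbors is DP-hard, and it is DP-complete when the undirected components of the larger graph are cliques. Hence, unless NP = coNP, no characterization of neighbors can be checked efficiently, even with a certificate. Both problems are tractable when the clique size is bounded. We also determine exactly how far the reduction to down-up paths extends beyond polytrees, both for MPDAGs and for completed partially directed acyclic graphs (CPDAGs).

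## 1. Introduction

A graph in statistics stands for a model, so two graphs should be close when a few elementary changes turn one model into the other. Taeb, Guo and Henckel (2025), henceforth TGH, made this precise. They order a class of graphs by model inclusion and define the *model-oriented distance* $d$ as the length of a shortest path in the Hasse diagram.

Their central structural theorem concerns posets with a least element. It says that shortest paths can always be chosen to go first down and then up exactly when the poset is lower semimodular. Among CPDAGs and MPDAGs, they verify this condition for polytrees. For other graphs they give an A* algorithm, which needs a routine that lists the neighbors of a graph.

No such routine was available for general MPDAGs, and TGH pose the graphical characterization of their neighbors as an open problem. They use instead a surrogate $d_{\rm pseudo}$ that allows only steps changing a single edge. The following example shows how much this can miss.

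**Example 1.** Let $H$ be the complete undirected graph on $n\ge3$ vertices. Split the vertices into a single vertex $s$ and two nonempty sets $Y$ and $Z$, and let $G$ be obtained by deleting all edges between $Y$ and $Z$. We show in Section 3.2 that $d(G,H)=1$, whereas $d_{\rm pseudo}(G,H)\ge 2|Y||Z|$. So an MPDAG can have exponentially many neighbors, and $d_{\rm pseudo}/d$ can be of order $n^2$. This is the largest possible order, because $d_{\rm pseudo}\le 2n(n-1)$.

### 1.1 Related work

TGH show that the MPDAG poset is neither graded nor semimodular, and they exhibit neighbors that differ in $n-1$ edges. Ahn et al. (2026) study the MPDAGs that refine one fixed CPDAG. They prove that every step in that poset orients or unorients one edge, and they obtain the distance in closed form. The difficulties treated here arise when the skeleton changes.

For CPDAGs, Kang et al. (2026) show that the distance decomposes over shared components and that two polytrees are joined by a shortest path consisting of polytrees.

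We use the structure theory of MPDAGs of Meek (1995), Perković (2020) and Fang et al. (2022). Our hardness proof passes through covering points by intervals of distinct colors, a problem studied by Arkin et al. (2015).

### 1.2 Main contributions and organization of the paper

1. We give a graphical criterion for model inclusion between arbitrary MPDAGs (Theorem 1).
2. We characterize the neighbors of an arbitrary MPDAG (Theorem 2). They are of three kinds, and only the third is hard to recognize.
3. We extend the polytree theorems of TGH to their exact range among skeleton families closed under edge deletion (Theorem 3).
4. We prove that model inclusion is coNP-complete and that the neighbor relation is DP-hard (Theorem 4). This rules out an efficiently checkable answer to the question of TGH, unless NP = coNP.

Section 2 gives background. Sections 3, 4 and 5 state the structural results, the range of the down-up formula and the complexity results. Section 6 lists what remains open. Proofs are in the appendices.

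## 2. Background

### 2.1 Graphs and related concepts

All graphs have a finite vertex set $V$. For a partially directed graph $G$, let $[G]$ be the set of directed acyclic graphs (DAGs) that have the skeleton and v-structures of $G$ and contain its directed edges. Then $G$ is an MPDAG when $[G]\neq\emptyset$ and each undirected edge occurs in $[G]$ with both orientations. This can be tested in polynomial time (Dor and Tarsi, 1992; Meek, 1995).

We write $\operatorname{dir}(G)$ for the set of directed edges. The set $A(G)$ of *arcs* consists of the directed edges and both orientations of each undirected edge. Its size is the *pseudo-rank* of TGH. We identify a DAG with its set of arcs. A set of arcs is *realizable* in $G$ if some DAG in $[G]$ contains it; every single arc is realizable. The graph $G-S$ is obtained by deleting the edges in $S$ and leaving all other edges as they are.

A *bucket* is a connected component of the undirected edges (Perković, 2020). The subgraph $G_B$ induced by a bucket $B$ may contain directed edges. Every MPDAG has the following properties (Fang et al., 2022, Theorem 1).

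- **(B1)** The vertices of a bucket have the same parents outside it, and the edges between buckets order the buckets acyclically.
- **(B2)** Each $G_B$ has a chordal skeleton and no v-structure.

Consequently, a DAG in $[G]$ is an independent choice of a DAG in $[G_B]$ for each bucket $B$. It also follows that we obtain another MPDAG by replacing $G_B$ with any MPDAG on $B$, or by deleting all edges from one outside vertex into $B$.

### 2.2 Model-oriented posets

By Proposition 8 of TGH, inclusion of the causal models of two MPDAGs is the order
$$G\preceq H\iff\text{every }D\in[G]\text{ is contained in some }D'\in[H].\tag{1}$$
In particular, $G\preceq H$ implies $A(G)\subseteq A(H)$. If $A(G)\subseteq A(H)$, then each bucket of $H$ is a union of buckets of $G$, and
$$G\preceq H\iff G_B\preceq H_B\text{ for every bucket }B\text{ of }H.\tag{2}$$

We write $G\lessdot H$, and say that $H$ *covers* $G$, if $G\prec H$ and nothing lies strictly between them. Such graphs are *neighbors*, and $d$ is the shortest-path distance through neighbors. The distance $d_{\downarrow\uparrow}$ uses only paths that go first down and then up. The distance $d_{\rm pseudo}$ uses only steps that change $|A(\cdot)|$ by one.

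A poset is *lower semimodular* if any two distinct elements covered by a common element also cover a common element. We use two further results of TGH.

- A finite poset with a least element is lower semimodular if and only if $d=d_{\downarrow\uparrow}$ (their Theorem 1).
- For CPDAGs ordered by inclusion of probabilistic models, $G\lessdot H$ if and only if deleting one edge from some DAG in $[H]$ gives a DAG in $[G]$ (their Theorem 4).

## 3. The model-oriented poset of MPDAGs

### 3.1 Comparability

An arc $a\to b$ inside a bucket $B$ *points to* $w$ if the skeleton on $B$ contains a chordless path $a,b,\dots,w$, where $w=b$ is allowed. By (B2), this path is directed in every represented DAG that contains $a\to b$. Two arcs *clash* if each points to the tail of the other. Clashing can be tested by a connectivity search. In a complete skeleton, only opposite arcs clash.

**Lemma 1 (Realizability).** *A set $F\subseteq A(H)$ is realizable in an MPDAG $H$ if and only if $F\cup\operatorname{dir}(H)$ has no directed cycle and no two arcs of $F$ clash.*

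A closely related pairwise test appears in Safaeian et al. (2022, §4.3). We prove the form that we need.

For a vertex $x$ in a bucket $B$ of $G$, let $P_G(x)$ be the set of its parents in $B$. The *region* $R_G(x)$ is the connected component of $x$ in the skeleton on $B\setminus P_G(x)$. It is the set of possible descendants of $x$ in its bucket.

A *circuit* of $(G,H)$ is a cyclic sequence $x_1,\dots,x_k$, with $k\ge1$, such that the regions $R_G(x_i)$ are pairwise disjoint and each $R_G(x_i)$ contains the tail of a directed edge of $G$ or $H$ into $x_{i+1}$.

**Theorem 1 (MPDAG comparability).** *For MPDAGs $G$ and $H$, we have $G\preceq H$ if and only if*

1. *$A(G)\subseteq A(H)$;*
2. *no two arcs that are jointly realizable in $G$ clash in $H$; and*
3. *$(G,H)$ has no circuit.*

The first two conditions can be checked in polynomial time.

### 3.2 Neighbors

Suppose $G\preceq H$. A DAG $D\in[G]$ *forces* an arc if every DAG in $[H]$ that contains $D$ also contains that arc. Let $u-v$ be an undirected edge of $H$. By Lemma 1, $D$ forces $u\to v$ exactly when $D\cup\operatorname{dir}(H)$ has a directed path from $u$ to $v$, or $v\to u$ clashes with an arc of $D$.

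**Definition 1 (Tightness).** $H$ is *tight over* $G$ if $G\preceq H$ and each orientation of each undirected edge of $H$ is forced by some DAG in $[G]$.

**Lemma 2.** *If $H$ is tight over $G$ and $G\preceq K\preceq H$, then $K=H-S$ for some set of edges $S$.*

**Theorem 2 (MPDAG neighbors).** *For MPDAGs $G$ and $H$, we have $G\lessdot H$ if and only if one of the following holds.*

- **(a)** *$G$ is obtained from $H$ by orienting one undirected edge and changing nothing else.*
- **(b)** *$G$ is obtained by deleting all edges from $v$ into $B$, where $B$ is a bucket of $H$ and $v\notin B$ is a parent of its vertices.*
- **(c)** *$G=H-S$ for a nonempty set $S$ of edges inside one bucket $B$ of $H$, the graph $H_B$ is tight over $G_B$, and there is no $\emptyset\ne S'\subsetneq S$ for which $H_B-S'$ is an MPDAG with $G_B\preceq H_B-S'\preceq H_B$.*

Each comparison in (c) is a graphical condition by Theorem 1. Thus Theorem 2 supplies the neighbor routine that the A* algorithm of TGH requires. Its running time is exponential, which Example 1 shows to be unavoidable.

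**Example 1 (continued).** For any vertex $u$, some DAG in $[G]$ has directed paths from $u$ to all other vertices. So $H$ is tight over $G$, and every $K$ between them is undirected. Suppose $K$ has an edge $y-z$ with $y\in Y$ and $z\in Z$, and let $y'\in Y\setminus\{y\}$. Orient $G$ by an ordering that begins $z,s,y',y$. Any extension to $K$ contains $z\to y\leftarrow y'$, so $z$ and $y'$ are adjacent in $K$. By this argument and its mirror image, $K=H$. Hence $G\lessdot H$.

When the bucket is a clique, the comparison with $H_B$ in (c) has a short certificate. Say that $G$ *generates* $K$ if, whenever $y\in R_K(x)$, there is a $D\in[G]$ such that $D\cup\operatorname{dir}(K)$ has a directed path from $x$ to $y$.

**Proposition 1 (Complete skeletons).** *Let $H$ have a complete skeleton and be tight over $G$. Let $K=H-S'$ be an MPDAG with $G\preceq K$. Then $K\preceq H$ if and only if $G$ generates $K$.*

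## 4. The exact range of the down-up formula

Let $\mathfrak S$ be a nonempty family of undirected graphs on $V$ that is closed under deleting edges. Consider the CPDAGs, or the MPDAGs, whose skeletons lie in $\mathfrak S$. Theorems 5 and 6 of TGH treat the case in which $\mathfrak S$ is the family of forests.

**Theorem 3 (Beyond polytrees).**

1. *For CPDAGs, the poset is lower semimodular, or equivalently $d=d_{\downarrow\uparrow}$, if and only if no graph in $\mathfrak S$ has two triangles in the same connected component.*
2. *For MPDAGs, the following are equivalent: every graph in $\mathfrak S$ is triangle-free; the poset is graded; it is lower semimodular; $d=d_{\downarrow\uparrow}$; and $d=d_{\rm pseudo}$.*

In these cases
$$d(G,G')=\operatorname{rank}(G)+\operatorname{rank}(G')-2\max_{K\preceq G,G'}\operatorname{rank}(K),$$
where the rank is the number of edges for CPDAGs and the pseudo-rank for MPDAGs. For instance, the formula holds for the class of all bipartite skeletons, which may have order $n^2$ edges.

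## 5. Complexity of computing the distance

The class DP consists of the intersections of a language in NP with a language in coNP. A DP-hard problem is both NP-hard and coNP-hard. All reductions below are polynomial-time many-one reductions.

**Theorem 4 (Complexity).** *Let the input be two MPDAGs $G$ and $H$.*

1. *Deciding $G\preceq H$ is coNP-complete.*
2. *Deciding $G\lessdot H$, and deciding $d(G,H)=1$, are DP-hard. Deciding $G\lessdot H$ is DP-complete when every bucket of $H$ is a clique.*
3. *If $\omega$ is the largest size of a clique inside a bucket of $H$, then $G\preceq H$ and $G\lessdot H$ can be decided in time $f(\omega)\operatorname{poly}(|V|)$ for some function $f$.*

*The hardness results hold even if the skeleton of $H$ is complete and that of $G$ is a disjoint union of cliques.*

**Corollary 1.** *Unless NP = coNP, neither being neighbors nor failing to be neighbors has certificates that can be verified in polynomial time. Unless P = NP, the distance cannot be approximated in polynomial time within any factor smaller than 2.*

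For CPDAGs, a single edge deletion in a single DAG certifies that two graphs are neighbors. Corollary 1 shows that no description of this kind exists for MPDAGs, unless NP = coNP.

## 6. Discussion

Model inclusion between MPDAGs is now classified exactly, and so is the neighbor relation when the buckets of the larger graph are cliques. For arbitrary buckets, we prove DP-hardness but have only the upper bound $\Pi_2^p$ that follows from the definition. Membership in DP would follow from an analogue of Proposition 1 for general chordal skeletons, which we have not proved. The exact complexity of deciding $d(G,H)\le k$ also remains open.

## Appendix A. Proofs for the MPDAG poset

### A.1 Proof of Lemma 1

Necessity is clear, since two clashing arcs would produce a directed cycle.

For sufficiency, we may assume that $H$ is a single bucket. Let $\Gamma$ be its skeleton and put $F'=F\cup\operatorname{dir}(H)$. Every single arc is realizable, so no two arcs of $F'$ clash.

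We show that $\Gamma$ has a simplicial vertex with no outgoing arc in $F'$. This suffices, as in Dor and Tarsi (1992): orient all edges at that vertex toward it, delete it and repeat. The hypotheses pass to induced subgraphs, and the result is a DAG without v-structures that contains $F'$.

Write $a\Rightarrow w$ if an arc of $F'$ with tail $a$ points to $w$. We first show that $\Rightarrow$ is acyclic. Suppose that, cyclically, $a_i\to b_i$ points to $a_{i+1}$. Since $F'$ is acyclic, we may assume $a_2\ne b_1$. Then $a_2$ lies in a component $Y$ of $\Gamma-N[a_1]$, where $N[\cdot]$ is the closed neighborhood. The arc $a_1\to b_1$ points to every vertex of $Y$.

Choose $j$ with $a_j\in Y$ and $a_{j+1}\notin Y$. The chordless path $a_j,b_j,\dots,a_{j+1}$ first leaves $Y$ at a vertex adjacent to $a_1$. Stopping there and appending $a_1$ gives a chordless path. Hence $a_j\to b_j$ clashes with $a_1\to b_1$, a contradiction.

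Now let $a$ be simplicial and let $a\to b$ belong to $F'$. If $b$ is simplicial, then $a\Rightarrow b$. Otherwise $N[b]\supsetneq N[a]$, so $b$ is adjacent to a component $Y$ of $\Gamma-N[a]$. The neighborhood of $Y$ is a clique. A noncomplete chordal graph has two nonadjacent simplicial vertices (Dirac, 1961), so $Y$ contains a simplicial vertex $w$ of $\Gamma$, and $a\Rightarrow w$. If every simplicial vertex had an outgoing arc, $\Rightarrow$ would therefore have a cycle. ∎

### A.2 Proof of Theorem 1

**Lemma 3 (Regions).** *Let $x$ lie in a bucket $B$ of an MPDAG $G$, and put $R=R_G(x)$.*

1. *In any DAG in $[G]$, a directed path that starts at $x$ and stays in $B$ stays in $R$.*
2. *Any $D\in[G]$ can be reoriented, only on edges of $G_B$ that meet $R$, into a DAG in $[G]$ in which $x$ reaches every vertex of $R$ by a directed path inside $R$. We call this* promoting *$x$.*
3. *No directed edge of $G_B$ leaves $R$. If $x'\notin R_G(x)$ and $x\notin R_G(x')$, then these two regions are disjoint.*

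*Proof.* Every edge of $G_B$ with exactly one endpoint in $R$ has its other endpoint in $P_G(x)$. This gives part 1.

For part 2, orient all undirected edges at $x$ away from $x$. These arcs do not clash, and a directed cycle could use only one of them. By Lemma 1 they lie in some $D_x\in[G]$. Shortest paths from $x$ inside $R$ are chordless, and hence directed in $D_x$. By acyclicity, no edge of $D_x$ goes from $R$ to $P_G(x)$.

Now use $D_x$ on the edges of $G_B$ that meet $R$, and $D$ elsewhere. No edge within $B$ leaves $R$, so the result is acyclic. A vertex of $R$ has its parents from $D_x$, and any other vertex has a subset of its parents from $D$. So there is no new v-structure.

The first assertion of part 3 holds because $D_x$ contains $\operatorname{dir}(G)$. If the two regions met, the connected set $R_G(x')$ would contain some $p\in P_G(x)$. Then the directed edge $p\to x$ would leave $R_G(x')$. ∎

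By (1) and Lemma 1, $G\preceq H$ holds exactly when conditions 1 and 2 hold and $D\cup\operatorname{dir}(H)$ is acyclic for every $D\in[G]$. Given a circuit, promoting $x_1,\dots,x_k$ in turn produces a $D$ for which this union has a cycle.

Conversely, suppose that some $D\cup\operatorname{dir}(H)$ has a cycle. It can be written as a closed walk with $k\ge1$ *legs*. Leg $i$ is a directed path of $D$, possibly trivial, from $x_i$ to $y_i$ inside one bucket of $G$. Consecutive legs are joined by a directed edge $y_i\to x_{i+1}$ of $G$ or $H$. Choose $D$ and such a walk with $k$ as small as possible.

Fix $i$. Suppose that a leg $j\neq i$ meets $R_G(x_i)$ and ends outside it. Then it passes through $P_G(x_i)$, so $D$ has a single leg from $x_j$ through $x_i$ to $y_i$. This reduces $k$. Hence every other leg that meets $R_G(x_i)$ ends there.

If there is such a leg, let $j$ be the last one in the order $i+1,\dots,i-1$. Promoting $x_i$ preserves legs $j+1,\dots,i-1$ and creates a leg from $x_i$ to $y_j$. This again reduces $k$.

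Thus $x_j\notin R_G(x_i)$ whenever $j\ne i$. By Lemma 3, the regions are disjoint and $y_i\in R_G(x_i)$. So $x_1,\dots,x_k$ is a circuit. ∎

### A.3 Proofs of Lemma 2 and Theorem 2

*Proof of Lemma 2.* We have $A(K)\subseteq A(H)$. Suppose $u$ and $v$ are adjacent in $K$ and $u-v$ is undirected in $H$. Let $D\in[G]$ force $u\to v$, and choose $D\subseteq D'\subseteq D''$ with $D'\in[K]$ and $D''\in[H]$. Then $D''$ contains $u\to v$, and hence so does $D'$. The same holds for $v\to u$, so the edge is undirected in $K$. ∎

*Proof of Theorem 2.* We first prove sufficiency.

In (a), orienting one edge of an MPDAG creates no v-structure, so $[G]\subseteq[H]$. The arc sets differ by one element, so $G\lessdot H$.

In (b), $G\prec H$ by (2). An intermediate graph has the same buckets as $H$. By (B1) it contains either all or none of the deleted edges.

In (c), $G\prec H$ by (2). An intermediate graph agrees with $H$ on all edges not inside $B$. On $B$ it has the form $H_B-S'$, by Lemma 2. So it equals $G$ or $H$.

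For necessity, let $G\lessdot H$, and suppose first that $H$ is not tight over $G$. For an orientation $e$ of an undirected edge of $H$, let $H^e$ be the MPDAG representing the DAGs in $[H]$ that contain $e$. If the reverse of $e$ is never forced, then $G\preceq H^e\prec H$, so $G=H^e$.

Suppose a second undirected edge of $H$ is oriented in $G$, as $e'$. Then $G\preceq H^{e'}\prec H$, so $H^{e'}=H^e$. Hence every DAG in $[H]$ contains both or neither of $e$ and $e'$, and both possibilities occur. However, two Markov equivalent DAGs are joined by a sequence of equivalent DAGs that reverses, one at a time, only the edges on which they differ (Chickering, 1995, Theorem 2). Such a sequence stays in $[H]$, which is a contradiction. This gives (a).

Suppose now that $H$ is tight over $G$. By Lemma 2, $G=H-S$. If $G_B\ne H_B$ for some bucket $B$ of $H$, let $K$ be obtained from $H$ by replacing $H_B$ with $G_B$. By (2), $G\preceq K\prec H$, so $G=K$. Forcing is decided bucket by bucket, so $H_B$ is tight over $G_B$. Any $S'$ as in (c) would give an intermediate graph. This gives (c).

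Otherwise $G$ and $H$ have the same buckets, and some bucket $B$ has lost an outside parent $v$. Deleting only the edges from $v$ into $B$ gives a graph $K$ with $G\preceq K\prec H$. This gives (b). ∎

### A.4 Proof of Proposition 1

By Lemma 2, $G$ is obtained from $H$, and hence from $K$, by deleting edges.

*A gluing step.* Let $D,E\in[G]$. Let $Q$ be a directed path in $D\cup\operatorname{dir}(K)$ that starts at $x$ and stays in its bucket of $K$. Let $F\subseteq E$ have no endpoint in $R=R_K(x)$. We claim that $(Q\cap D)\cup F$ is realizable in $G$.

Extend $D$ to a DAG in $[K]$. By Lemma 3, $Q$ lies in $R$, and so does every vertex to which an arc of $Q\cap D$ points in $G$. Hence no such arc clashes with an arc of $F$. A directed cycle in $(Q\cap D)\cup F\cup\operatorname{dir}(G)$ would lie in one bucket of $K$, and within that bucket none of these arcs leaves $R$. The cycle would thus lie in $D$ or in $E$, which is impossible. Lemma 1 proves the claim.

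*Sufficiency.* Conditions 1 and 2 of Theorem 1 hold for $(K,H)$ because $H$ is complete. Suppose $(K,H)$ has a circuit. Since $G$ generates $K$, each of its regions contains a path, in some $D_i\cup\operatorname{dir}(K)$, from $x_i$ to the tail of the edge into $x_{i+1}$. The regions are disjoint, so repeated gluing realizes all these paths with a single $D\in[G]$. Then $D\cup\operatorname{dir}(H)$ has a cycle, contradicting $G\preceq H$.

*Necessity.* Let $K\preceq H$ and $y\in R_K(x)$. We use induction on the distance from $x$ to $y$ inside $R_K(x)$. The case $y=x$ is trivial.

The edge $y\to x$ is not directed in $H$, since it would form a circuit of length one. By tightness, some $D\cup\operatorname{dir}(H)$ with $D\in[G]$ has a directed path from $x$ to $y$. Let $\pi$ be a shortest such path for this $D$, and extend $D$ to $D'\in[K]$.

Call an edge of $\pi$ *external* if it is not an edge of $K$ inside a bucket of $K$. External edges are directed in $H$. All other edges of $\pi$ lie in $D\cup\operatorname{dir}(K)$, and hence in $D'$. If there is no external edge, we are done. Otherwise let $z'\to z$ be the last one. Then $y\in R_K(z)$.

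We claim that $x\notin R_K(z)$. If not, let $u$ be the last vertex of $\pi$ before $z$ that lies in $R_K(z)$, and let $u^+$ be its successor. If $u\to u^+$ were not external, then $u^+\in P_K(z)$ and $u^+\neq z'$, so the edge $u^+\to z$ would shorten $\pi$. Thus the part of $\pi$ from $u$ to $z$ begins and ends with an external edge, and its interior avoids $R_K(z)$. This part survives when $z$ is promoted in $D'$. Promotion also creates a path from $z$ to $u$, and the resulting cycle contradicts $K\preceq H$.

A shortest path from $x$ to $y$ in $R_K(x)$ therefore contains a vertex of $P_K(z)$, which is closer to $x$ than $y$ is. By induction, some $E\cup\operatorname{dir}(K)$ with $E\in[G]$ has a directed path from $x$ to this vertex. Stop this path at its first vertex $c\in P_K(z)$, so that it avoids $R_K(z)$. By gluing, a single DAG in $[G]$ realizes both this path and the part of $\pi$ from $z$ to $y$. The edge $c\to z$ joins them. ∎

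## Appendix B. Proof of Theorem 3

Both subposets are closed downward and contain the empty graph. Their covers are therefore covers in the full posets, and lower semimodularity is equivalent to $d=d_{\downarrow\uparrow}$.

### B.1 CPDAGs

Suppose each component of the skeleton of $H$ has at most one triangle. Let $G_1\ne G_2$ be covered by $H$, with $D_i-e_i\in[G_i]$ and $D_i\in[H]$. Deleting an edge can create a v-structure only if that edge lies in a triangle. There are three cases.

- *Both $e_1$ and $e_2$ lie in the same triangle.* Choose two distinct edges $f,f'$ of that triangle that include $e_1$ and $e_2$. The DAGs $D_i-\{f,f'\}$ have no new v-structures, so they are equivalent. Their class is covered by both $G_1$ and $G_2$.
- *One edge, say $e_2$, lies in no triangle.* Then $D_1-e_2\in[G_2]$, so $e_1\neq e_2$. The class of $D_1-\{e_1,e_2\}$ is covered by both.
- *The edges lie in different triangles, and hence in different components.* Let $D$ agree with $D_1$ on the component of $e_1$ and with $D_2$ elsewhere. The class of $D-\{e_1,e_2\}$ is covered by both.

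Conversely, suppose some graph in $\mathfrak S$ has two triangles in one component. After deleting edges, we are left with triangles $abc$ and $a'b'c'$ in one of two configurations, plus isolated vertices. Either the triangles share an edge, with $b=c'$ and $c=b'$, or they are joined only by a path from $c$ to $c'$, possibly of length zero. This undirected graph $H$ is chordal, so it is a CPDAG.

Let $G_1$ be obtained by deleting $ab$ from a DAG in $[H]$ whose ordering begins $a,b,c$. Its only v-structure is $a\to c\leftarrow b$. Define $G_2$ symmetrically. A graph covered by both must have skeleton $H-\{ab,a'b'\}$ and must retain both v-structures.

In the first configuration, these v-structures orient $bc$ in opposite directions. In the second, the chordless path $a,c,\dots,c',a'$ is directed in every DAG in $[G_1]$, which excludes $a'\to c'$. So the poset is not lower semimodular.

### B.2 MPDAGs

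Let $H$ be triangle-free. By (B1) and (B2), each bucket is an undirected tree, and a bucket with at least two vertices has no parent. Covers of type (b) therefore delete one directed edge, and any directed edge may be deleted. Covers of type (a) orient a leaf edge of a bucket toward the leaf, and any leaf edge may be so oriented. Any other orientation would force a second one.

Type (c) does not occur. Suppose $H_B$ is tight over $G_B$, and let $\ell$ be a leaf adjacent to $u$. The arc $u\to\ell$ points only to $\ell$. By Lemma 1, $\ell\to u$ can be forced only if this edge belongs to $G_B$. So $G_B$ contains all leaf edges. If some other edge were missing, two leaves would lie in different components of $G_B$. The arcs leaving these leaves would be jointly realizable in $G_B$ but would clash in $H_B$, contrary to Theorem 1.

Every cover thus changes the pseudo-rank by one. The poset is graded and $d=d_{\rm pseudo}$. Two of the moves above that concern different edges can be made in either order. Two distinct moves on the same edge give $a\to b$ and $b\to a$ in a two-vertex bucket, and both results cover the graph with that edge deleted. So the poset is lower semimodular.

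Now suppose $\mathfrak S$ contains a triangle $abc$. By Example 1, the undirected triangle covers the paths $a-b-c$ and $b-a-c$. Each of these covers changes the pseudo-rank by two, so $d\ne d_{\rm pseudo}$.

The graphs covered by either path have pseudo-rank 3, whereas a common lower bound has pseudo-rank at most 2. So lower semimodularity fails.

Finally, there is a chain of five covers from the empty graph to the triangle through one of these paths. There is also a chain of six, which adds three directed edges and then unorients them one at a time. So the poset is not graded. ∎

## Appendix C. Proof of Theorem 4

### C.1 Upper bounds

A DAG in $[G]$ that is not realizable in $H$ certifies $G\not\preceq H$, and Lemma 1 checks this in polynomial time. So comparability is in coNP.

Cases (a) and (b) of Theorem 2 can be recognized in polynomial time. For (c), suppose the bucket is a clique, and restrict all graphs to it. The existence of forcing DAGs for all required arcs is an NP condition, and $G\preceq H$ is a coNP condition.

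Given both conditions, the existence of an intermediate $K=H-S'$ is an NP condition. Indeed, $(G,K)$ has no circuit because $\operatorname{dir}(K)\subseteq\operatorname{dir}(H)$, so $G\preceq K$ can be checked in polynomial time. By Proposition 1, $K\preceq H$ is then certified by at most $|V|^2$ DAGs. Hence (c) is in DP.

For part 3, it suffices by (2) and Theorem 2 to work within one bucket. Its skeleton is chordal, so it has treewidth at most $\omega-1$. All DAGs and MPDAGs involved are subsets of its arcs. Acyclicity, membership in $[K]$, being an MPDAG, the order (1) and covering can all be expressed in monadic second-order logic over vertices and arcs. A fixed sentence of this logic can be evaluated in linear time on structures of bounded treewidth (Courcelle, 1990).

### C.2 The construction

A CNF formula is *minimally unsatisfiable* if it is unsatisfiable but becomes satisfiable when any one clause is removed. Recognizing such formulas is DP-complete (Papadimitriou and Wolfe, 1988).

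Let $\varphi$ have $\nu\ge1$ variables and $m$ clauses. We may assume that every literal occurs in $\varphi$. A formula in which some variable has only one sign is not minimally unsatisfiable, and such variables can be eliminated when testing satisfiability. We construct $G$ and $H$ such that
$$G\preceq H\iff\varphi\text{ is unsatisfiable},\qquad G\lessdot H\iff\varphi\text{ is minimally unsatisfiable}.\tag{3}$$
This proves all the hardness claims.

**Points.** Create a *marked* point $p_C$ for each clause $C$, and a marked point $q_{\ell,C}$ for each occurrence of a literal $\ell$ in $C$. Let $r$ be the number of marked points. Form the following *segments*:

- the singleton $\{p_C\}$, for each clause $C$;
- an interval $J_\ell$, for each literal $\ell$. It consists of the points $q_{\ell,C}$ and exactly $3m$ unmarked points, with at least three unmarked points between any two marked ones.

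Arrange the segments around a circle, separating consecutive segments by *spacers* of $3m\nu+r+2$ unmarked points. Let $T$ be the total number of unmarked points minus $3m\nu$. The circle has $T+3m\nu+r$ points.

**Switches.** A *switch* is an interval of the circle together with a color. There are three kinds of colors.

- Each variable $v$ is a color, with switches $J_v$ and $J_{\neg v}$.
- Each occurrence $(\ell,C)$ is a color, with switches $\{q_{\ell,C}\}$ and $\{p_C\}$.
- There are $T$ *token* colors, each with a singleton switch at every point.

A set of switches is *rainbow* if their colors are distinct. Fix a linear order on the switches. For switches of different colors, write $s\triangleright t$ if $t$ contains the point immediately after $s$, or if $s$ and $t$ have the same last point and $s$ is earlier in the order.

Along a $\triangleright$-path, the last point moves clockwise or stays fixed, and every point passed is covered. It cannot stay fixed along an entire cycle, so every $\triangleright$-cycle covers the circle. Conversely, in a rainbow cover of the circle each switch has a successor, so the cover contains a $\triangleright$-cycle.

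Each color has switches in two different segments, and a switch overlaps or adjoins at most one segment. Therefore:

$(*)$ *For any switch $s$, every other color has a switch $t$ with neither $s\triangleright t$ nor $t\triangleright s$.*

**Graphs.** Create vertices $x_s$ and $y_s$ for each switch $s$. The vertices belonging to one color form a *class*. Let $H$ have a complete skeleton. Direct $y_s\to x_t$ when $s\triangleright t$, and when $s\ne t$ have the same color. Leave all other edges undirected. Let $G$ consist of the edges of $H$ inside classes.

The directed edges form a partial order, so $H$ is an MPDAG that represents its linear extensions. In the same way, $G$ is an MPDAG, and its buckets are the classes. The construction takes polynomial time.

The region $R_G(x_s)$ consists of $y_s$ and all the $x$-vertices in its class. By Lemma 3:

$(**)$ *For $D\in[G]$, a directed path in $D\cup\operatorname{dir}(H)$ that starts in or enters a class at $x_s$ can visit no $y$-vertex other than $y_s$ before leaving the class. It can leave only along an edge $y_s\to x_t$ with $s\triangleright t$.*

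### C.3 Comparability

The circuits of $(G,H)$ correspond exactly to the rainbow $\triangleright$-cycles. By Theorem 1, $G\preceq H$ if and only if no rainbow set covers the circle.

The *plan* of a truth assignment is the following rainbow set. For each true literal $\ell$, take $J_\ell$, and take $\{p_C\}$ for each of its occurrences. For each occurrence of a false literal $\ell$, take $\{q_{\ell,C}\}$. The plan leaves uncovered exactly $T$ unmarked points and the points $p_C$ of the falsified clauses. So a satisfying assignment, together with the tokens, gives a rainbow cover.

Conversely, suppose a rainbow set covers all unmarked points and all points $q_{\ell,C}$. By counting, it uses one interval $J_\ell$ for each variable, and it uses all $T$ tokens on unmarked points. Declare the chosen literals true. If $p_C$ is covered, then it is covered by some color $(\ell,C)$. Then $q_{\ell,C}$ is covered by $J_\ell$, so $C$ is satisfied. This proves the first equivalence in (3).

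### C.4 A cover implies minimal unsatisfiability

Suppose $G\lessdot H$. Then $\varphi$ is unsatisfiable. Since $H$ is a single bucket and the skeletons differ, Theorem 2 shows that $H$ is tight over $G$.

Fix a clause $C$. Let $t$ and $s$ be tokens of different colors, placed immediately before and after $p_C$ respectively. The edge $x_s-y_t$ is undirected, so some $D\cup\operatorname{dir}(H)$ has a directed path from $x_s$ to $y_t$.

By $(**)$, this gives a $\triangleright$-path from $s$ to $t$ such that $x_u$ is an ancestor of $y_u$ in $D$ for each of its switches $u$. Two switches $u\ne u'$ of the same color cannot both have this property, because $y_u\to x_{u'}$ and $y_{u'}\to x_u$. So the path is rainbow. It covers every point except possibly $p_C$. By Section C.3, all clauses other than $C$ can be satisfied together.

### C.5 Minimal unsatisfiability implies tightness

From now on, let $\varphi$ be minimally unsatisfiable. For each clause $C$, choose an assignment $\alpha_C$ that falsifies only $C$. Its plan leaves exactly $T+1$ points uncovered.

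**Lemma 4.** *If $s$ and $t$ have different colors and $t\triangleright s$ fails, there is a rainbow $\triangleright$-path from $s$ to $t$.*

*Proof.* We may assume that $s\triangleright t$ also fails. Then $s$ and $t$ are disjoint and do not adjoin. Let $I$ be the set of points strictly between $s$ and $t$, going clockwise from $s$. Its complement $\bar I$ consists of $t$, a nonempty gap, and $s$.

It suffices to cover $I$ by a rainbow set of switches that lie inside $I$ and avoid the colors of $s$ and $t$. Repeatedly moving to a member that contains the next point then gives the path.

If $|I|\le T-2$, tokens suffice. Otherwise $\bar I$ is shorter than a spacer, so it meets at most one segment.

*Case 1: one of $s,t$ is an interval $J_\ell$.* The other is then a token, and $\bar I$ contains at least two spacer points. Take the plan of $\alpha_C$ for a clause $C$ containing $\neg\ell$. This plan contains $J_\ell$, and it leaves at most $T-1$ points of $I$ uncovered. Keep its switches inside $I$ and add the $T-1$ available tokens.

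*Case 2: both are singletons.* Choose a rainbow set without tokens as follows.

- If $\bar I$ meets no segment, take the plan of any $\alpha_C$.
- If $\bar I$ contains $p_C$, take the plan of $\alpha_C$.
- If $\bar I$ meets $J_\ell$, choose a clause $C$ containing $\ell$, with $q_{\ell,C}\in\bar I$ if $\bar I$ contains any marked point. Take the plan of $\alpha_C$, and move the switch of color $(\ell,C)$ from $q_{\ell,C}$ to $p_C$.

Each choice leaves $T+1$ points uncovered and uses no interval $J_{\ell'}$ that meets $\bar I$. At least three uncovered points lie in $\bar I$. Indeed, if $\bar I$ has at most one marked point, all of $\bar I$ is uncovered. Otherwise $\bar I$ contains three unmarked points.

So at most $T-2$ points of $I$ are uncovered. For each of $s,t$ that has an occurrence color, discard the chosen switch of that color. Each discard uncovers at most one point, and it is offset by one more available token color. The tokens therefore complete the cover. ∎

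Given a path as in Lemma 4, choose $D\in[G]$ containing $x_u\to y_u$ for each of its switches $u$. This is possible because these arcs lie in different classes. It gives a directed path from $x_s$ to $y_t$ in $D\cup\operatorname{dir}(H)$.

The first arc may be dropped, or replaced by $y_{s'}\to y_s$ for any other $s'$ of the color of $s$. The last arc may be dropped, or replaced by $x_t\to x_{t'}$ for any other $t'$ of the color of $t$. So the path can start at $x_s$ or at any $y$-vertex of its class, and it can end at $y_t$ or at any $x$-vertex of its class.

Together with $(*)$, this forces both orientations of every undirected edge between classes. An arc inside a class is forced by any DAG in $[G]$ that contains it. Hence $H$ is tight over $G$.

### C.6 There is no intermediate graph

Let $G\prec K\preceq H$. By Lemma 2, $K$ is obtained from $H$ by deleting edges. By Proposition 1, $G$ generates $K$.

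Each bucket of $K$ is a union of classes, so it contains a $y$-vertex, which has no parents. By (B1), $K$ has no edges between buckets. Since $K\ne G$, some bucket $W$ contains at least two classes.

*The bucket $W$ is a clique.* Suppose not. Its skeleton then has a minimal separator $Z$, with two components $X$ and $Y$ such that every vertex of $Z$ is adjacent to both. Any arc from $X$ to $Z$ clashes in $K$ with any arc from $Y$ to $Z$.

If neither $X$ nor $Y$ is a union of classes, each is joined to $Z$ by an undirected edge of $G$. These edges lie in different classes, because classes are cliques. Their arcs into $Z$ are then jointly realizable in $G$, contradicting $G\preceq K$.

So assume that $X$ is a union of classes. It contains some $y_s$, and $R_K(y_s)=W$. Since $G$ generates $K$, some $D\cup\operatorname{dir}(K)$ has a directed path from $y_s$ to $Y$. The edge along which it leaves $X$ is not in $G$, so it is a directed edge of $K$ into $Z$. Since $W$ is a bucket, an undirected edge joins $Y$ to $Z$. Its arc into $Z$ must be realizable, yet it clashes with that directed edge. This is a contradiction.

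*The bucket $W$ contains two token classes.* Say that a switch is in $W$ if its vertices are. For any switch $s$ in $W$, the region $R_K(x_s)$ contains the $x$-vertices of the other classes in $W$. By generation and $(**)$, some switch $t$ in $W$ satisfies $s\triangleright t$.

So the switches in $W$ contain a $\triangleright$-cycle, which covers the circle. Inside a spacer, this cycle has two consecutive tokens. They have different colors.

*The bucket $W$ is all of $V$.* Suppose a switch $u$ is not in $W$. From the two token colors in $W$, take a switch $t$ immediately before $u$ and a switch $s$ of the other color immediately after $u$. Then $t\triangleright u\triangleright s$, but $t\triangleright s$ fails. Since $W$ is a clique, $y_t\in R_K(x_s)$. Also $y_u\in R_K(x_u)$, and these two regions lie in different buckets. Thus $x_s,x_u$ is a circuit of $(K,H)$, contradicting Theorem 1.

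Hence $K$ has a complete skeleton, so $K=H$. This proves (3). ∎
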